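\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,fullpage,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\Bh}{\mathrm{Bh}}
\newcommand{\Loss}{\mathrm{Loss}}
\newcommand{\Spend}{\mathrm{Spend}}
\newcommand{\Bal}{\textnormal{\textsc{Balance}}}
\newcommand{\cC}{\mathcal{C}}

\title{Spend What You Expect to Lose:\\ Approximately Optimal Data Collection for Every Markov Chain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An agent acts repeatedly while a hidden state evolves, and can pay for noisy samples of that state. Immorlica, Kash and Lucier studied this problem for Gaussian drift and for a two-state chain, and asked for a simple, approximately optimal policy for general Markov chains. We show that one myopic rule suffices: buy a batch of samples with probability proportional to the current expected loss. For every chain on $n$ states and every loss function, this rule is an $O(\kappa\log^2 n)$-approximation to the best adaptive policy, where $\kappa$ is a condition number of the sample distributions alone. With a budget larger by a similar factor, it matches the optimal loss within $1+\epsilon$. When the task is to guess the state, the dependence on $n$ disappears, and for standard noise models the ratio is a universal constant. No guarantee depends on the transitions, the horizon, the price of data or the per-round fixed cost. The rule needs no knowledge of future transitions or losses. Among such policies, the second guarantee is optimal up to a constant and the first up to lower-order factors.
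\end{abstract}

\section{Introduction}

Data about a changing world goes stale. Anyone who relies on it must decide again and again whether to pay for more or to act on what they already know. Immorlica, Kash and Lucier~\cite{IKL} gave a model of this decision. A hidden state follows a known Markov process, an agent acts in every round, and she may first buy noisy samples at a cost affine in their number. For a Gaussian random walk with squared loss, they showed that simple batching policies are optimal or nearly so. They also treated a symmetric two-state chain. They left open whether, for a general Markov chain, the value of data can be quantified and approximately attained by a simple policy.

The solved cases are special because the agent's uncertainty is a single number. In general it is a distribution over $n$ states, its evolution depends on what the samples say, and the agent faces a partially observable Markov decision process (POMDP). We show that she does not need to solve it. She can simply \emph{spend on data what she expects to lose from ignorance}. We call this policy $\Bal$.

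\subsection{A Simple Example.}
A firm guesses each week which of $n$ products its customers prefer. A wrong guess costs $1$ and a survey costs $20$. If the firm's best guess is currently wrong with probability $10\%$, then $\Bal$ runs a survey with probability $0.1/20$. Were surveys exact, a ski-rental argument would show that this is a $2$-approximation: an exact survey makes all earlier data irrelevant, so the intervals between surveys can be analyzed separately.

Noise breaks this argument in two ways. First, a survey no longer resets the problem. If preferences stay fixed for $T$ weeks, the firm should accumulate $\Theta(\log T)$ surveys, since any remaining doubt is paid for many times over. Second, old data can be better than new data. Two states that are easy to tell apart today may evolve into two that are hard to tell apart tomorrow. A planner would buy today, and a myopic firm would miss the chance. We bound the combined effect of these two problems in terms of the survey technology alone.

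\subsection{Our Results.}
Let the cost of a policy be its expected loss plus its expected payments for data. We compare against the best fully adaptive policy.

Our first result (Theorem~\ref{thm:general}) covers every finite Markov chain and every loss function, both of which may vary over time. Samples may be Gaussian or have bounded likelihood ratios. $\Bal$ is an $O(\kappa\log^2 n)$-approximation, where $\kappa$ compares how well one sample separates the easiest and the hardest pair of states. Under the bankable budget of~\cite{IKL}, it achieves $1+\epsilon$ times the optimal loss with $O(\kappa\epsilon^{-4}\log^2(n/\epsilon))$ times the budget (Corollary~\ref{cor:budget}).

Our second result (Theorem~\ref{thm:tracking}) concerns \emph{tracking}, where the agent guesses the state and pays $1$ per mistake. This is the direct generalization of the two-state problem of~\cite{IKL}. Here $\Bal$ is a $70\kappa_0$-approximation, for a one-versus-all variant $\kappa_0$ of $\kappa$. The number of states does not appear, although a batch may be far too small to identify the state.

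Both results quantify the dynamic value of data: up to the stated factors, the optimal cost equals the cost of $\Bal$, which can be estimated by simulating a Bayesian filter.

$\Bal$ is \emph{online}, in that it never looks at future transitions or losses. Theorem~\ref{thm:lower} shows that every online policy loses a factor $\Omega(\kappa_0)$ for tracking, and $(\kappa\log^2n)^{1-o(1)}$ for general losses. Finally, in the two models of~\cite{IKL}, $\Bal$ is a $4$-approximation for arbitrary losses, and a $2$-approximation when there is no fixed cost (Proposition~\ref{prop:orig}).

\subsection{Other Motivating Examples.}
The parameter $\kappa_0$ does not grow as samples become noisier. It is at most a universal constant in each of the following settings (see Section~\ref{sec:cond}). A pollster hears from respondents who name the leading option only slightly more often than each other option. A receiver takes Gaussian readings of $n$ channels to find the one in use. A searcher follows a moving target by asking yes/no questions that get noisy answers. In the last setting, $\Bal$ with \emph{uniformly random} questions is within a constant factor of a searcher who optimizes both the timing and the content of every question, however the target's Markov chain is chosen.

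\subsection{Related work}
The closest work is~\cite{IKL}. Barilla~\cite{Bar} characterizes optimal information acquisition for a two-state chain with flexible experiments. Krishnamurthy~\cite{Kri} gives conditions under which optimal sampling of a noisy chain is monotone, Zois and Mitra~\cite{ZM} propose myopic heuristics for costly tracking, and Banerjee and Veeravalli~\cite{BV} treat a single change point. When a successful observation reveals the state exactly, beliefs are described by the last observation and its age. This is used for restless bandits in~\cite{GMS} and for general Markov sources in~\cite{ZAS}. We know of no earlier approximation ratio for a simple policy that allows noisy samples and holds uniformly over all chains.

Planning in general POMDPs is PSPACE-hard~\cite{PT}. Golowich, Moitra and Rohatgi~\cite{GMR} and Dobson, Jog and Shiu~\cite{DJS} obtain additive approximations in quasi-polynomial time, provided that an informative observation arrives in every round. They allow actions to affect the state, which we do not. In our setting most rounds may have no observation, and the guarantees are multiplicative.

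Balancing two costs is a classical idea. Our rule is modeled on ski rental~\cite{KMRS}, Meyerson's randomized rule for facility location~\cite{Mey}, and dual-balancing in inventory control~\cite{LPRS}. Postponing a benchmark's samples is the idea behind Lemma~4 of~\cite{IKL}. We extend it using Blackwell's comparison of experiments~\cite{Bla} and two tools from differential privacy~\cite{KOV,BS}. Measuring the gap between two filters by relative entropy, as in our Lemma~\ref{lem:info}, is standard in the study of filter stability; see~\cite{GMR}.

\section{Model}\label{sec:model}

There are $T$ rounds and a set $\Omega$ of $n\ge2$ states. The hidden state $X_1$ is drawn from a known prior, and $X_{t+1}\sim P_t(X_t,\cdot)$. In round $t$ the agent may buy independent samples from a distribution $\Gamma_{X_t}$. As in the two-state model of~\cite{IKL}, she may look at each sample before asking for the next. Taking $s$ samples in a round uses $s+z\one\{s>0\}$ units of budget, where $z\geq0$ is a fixed cost. She then picks an action $y$ from a finite set and suffers an unobserved loss $\ell_t(y,X_t)\in[0,1]$. The \emph{risk} of a belief $p$ is the concave function
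\[ R_t(p)=\min_y\sum_x p(x)\ell_t(y,x). \]
Write $\Loss(\pi)$ and $\Spend(\pi)$ for the expected total loss and budget use of a policy $\pi$. At a price $\lambda>0$, its \emph{cost} is $\Loss(\pi)+\lambda\Spend(\pi)$. Hard budgets are treated in Section~\ref{sec:ext}.

\subsection{The Balancing Policy}

\begin{definition}
Fix a batch size $m$. Let $\Lambda=\lambda(m+z)$ and $K=\lceil1/\Lambda\rceil$. The policy $\Bal$ maintains its posterior $p$ on the current state. In round $t$ it repeats the following $K$ times: with probability $R_t(p)/(K\Lambda)$, buy $m$ samples and update $p$. It then takes the best action for $p$.
\end{definition}

When a batch costs at least $1$, this is one coin flip per round. We say that $\Bal$ is \emph{$(A,C)$-competitive} if, for every instance under consideration, every $T$ and $\lambda$, and every policy $\pi$,
\[ \max\{\Loss(\Bal),\ \lambda\Spend(\Bal)\}\le A\cdot\Loss(\pi)+C\lambda\cdot\Spend(\pi). \]
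Its cost is then within a factor $2\max\{A,C\}$ of optimal.

\subsection{Condition Numbers}\label{sec:cond}

An \emph{experiment} is a family $Q=(Q_x)_{x\in\Omega}$ of distributions. We identify distributions with their densities and write $Q_p=\sum_xp(x)Q_x$. Logarithms are natural. Let $\Bh(P,P')=-\log\int\sqrt{PP'}$ be the Bhattacharyya distance. By Jensen's inequality, $\KL(P\|P')\ge2\Bh(P,P')$.

Call $\Gamma$ \emph{$\Delta$-regular} if either $|\log(\Gamma_x/\Gamma_{x'})|\le\sqrt{2\Delta}$ for all $x,x'$, or $\Gamma_x=N(\mu_x,I)$ with $\|\mu_x-\mu_{x'}\|\le\sqrt{2\Delta}$ for all $x,x'$. Every finite-valued signal with full support is $\Delta$-regular for some $\Delta$. For such $\Gamma$, put
\[ \gamma=\min_{x\ne x'}\Bh(\Gamma_x,\Gamma_{x'}),\qquad \kappa=\Delta/\gamma. \]
For tracking we need no regularity. Let $\Delta_0$ be any upper bound on $\max_{x,x'}\KL(\Gamma_x\|\Gamma_{x'})$, and put
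\[ \gamma_0=\min_x\ \min_{\nu:\,\nu(x)=0}\Bh(\Gamma_x,\Gamma_\nu),\qquad\kappa_0=\Delta_0/\gamma_0. \]
Both condition numbers are at least $2$. Each theorem assumes that the relevant one is finite.

To bound $\gamma_0$ from below it suffices to exhibit a statistic that separates $x$ from all other states.
\begin{itemize}
\item Suppose a respondent names the true state with probability $a$ and each other state with probability $b\in[a/4,a)$. Then $\Delta_0=(a-b)^2/b$ is valid, and checking whether $x$ was named gives $\gamma_0\ge(\sqrt a-\sqrt b)^2/2$. So $\kappa_0\le18$.
\item Suppose $\Gamma_x=N(\mu e_x,I)$ with orthonormal $e_x$. Then $\kappa=4$, and reading coordinate $x$ gives $\kappa_0\le8$.
\item Suppose a sample is a uniformly random set $S\subseteq\Omega$ and an answer to ``is the state in $S$?'' that is correct with probability $\frac12+\delta\le\frac34$. Checking whether the answer fits $x$ gives $\gamma_0\ge\delta^2/2$. Any question, however chosen, has divergences $O(\delta^2)$. So $\kappa_0=O(1)$.
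\end{itemize}

\section{Analyzing the Balancing Policy}\label{sec:tools}

This section reduces the analysis to the question of how much budget one free batch can save. Proofs of all results appear in the appendix.

\subsection{Steps and Batches}
Split each round into $K$ \emph{steps}. The state does not move between the steps of a round, and each step has its own action and a $1/K$ share of the loss. Every policy for the original instance gives one for the split instance with the same loss and spend. From now on $t$, $T$ and $R_t$ refer to steps unless we mention rounds. Thus $R_t\le\Lambda$, and $\Bal$, entering step $t$ with belief $p_t$, buys a batch with probability $\alpha_t=R_t(p_t)/\Lambda$. Let $M=\sum_t\E\alpha_t$ be its expected number of batches.

\begin{lemma}\label{lem:balance}
In the original instance, $\max\{\Loss(\Bal),\lambda\Spend(\Bal)\}\le\Lambda M$.
\end{lemma}

It therefore suffices to bound $\Lambda M$. For convenience we add a final step $T+1$ with no loss.

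\subsection{Postponing Samples}
It helps to strengthen the benchmark. For a class $\cC$ of experiments, a \emph{$\cC$-policy} may choose any experiment in $\cC$ for each sample, at the usual cost. Call $Q'$ a \emph{blend} of $Q$ if each $Q'_x$ is a mixture of the distributions $Q_{x'}$. A stale sample need not be worse than a fresh one, but it is always a blend of one.

\begin{lemma}\label{lem:replay}
Fix a deterministic policy and a step $t$. Its history through step $t$ can be \emph{replayed}: it can be generated one sample at a time, with the correct joint law with $X_t$, by applying to $X_t$ blends of the experiments that the policy chose. One may also stop this replay by any stopping rule and finish it by applying blends to $X_{t+1}$. The result has the correct joint law with $(X_{t+1},X_{t+2},\dots)$.
\end{lemma}

Recall that $Q$ is a \emph{garbling} of $G$ if an outcome of $Q$ can be generated from an outcome of $G$ without knowing the state. The next lemma is an $n$-state form of the fact that randomized response dominates every private binary experiment~\cite{KOV}. The simulation is exact. This matters because a small error could otherwise be paid for over an unbounded horizon.

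\begin{lemma}\label{lem:garble}
Let $a>0$, and suppose $|\log(Q_x/Q_{x'})|\le a$ for all $x,x'$. If the state can be guessed from $G$ with error probability at most $1/(1+e^a)$ in every state, then $Q$ is a garbling of $G$.
\end{lemma}

\subsection{What a Batch Saves}
Let $\pi$ be a $\cC$-policy that starts at step $\sigma$ with belief $p$. Let $\bar p_t=pP_\sigma\cdots P_{t-1}$ be the belief at step $t$ of an agent who sees no further data. We say that \emph{a batch at step $t$ saves $S$} if some $\cC$-policy that starts at step $t+1$, and is handed one free batch drawn at step $t$, has the same expected loss as $\pi$ after step $t$ and has expected spend at most $\Spend(\pi)-S$.

\begin{lemma}\label{lem:phase}
Let $\theta\in(0,1]$ and $S>0$. Suppose that for every step $\sigma$, every belief $p$ that $\Bal$ can hold at $\sigma$, and every deterministic $\cC$-policy with finite spend starting from $(\sigma,p)$, there is a $t^*\in\{\sigma,\dots,T+1\}$ such that, for $\sigma\le t\le T$:
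\begin{enumerate}
\item[(a)] if $t<t^*$, the policy's expected loss in step $t$ is at least $\theta R_t(\bar p_t)$, and a batch at $t$ saves $0$;
\item[(b)] if $t\ge t^*$, a batch at $t$ saves $S$.
\end{enumerate}
Then every $\cC$-policy $\pi$ satisfies $\theta\Lambda M\le\Loss(\pi)+\frac{m+z}{S}\lambda\Spend(\pi)$.
\end{lemma}

\subsection{The Original Models Revisited}
In both models of~\cite{IKL}, the blends that arise are garblings of a fresh sample. Lemma~\ref{lem:phase} then applies with $\theta=1$.

\begin{proposition}\label{prop:orig}
Consider either a two-state chain with symmetric binary noise, or a Gaussian random walk on $\mathbb R$ with Gaussian prior and samples. For any nonnegative losses with risk at most $1$, $\Bal$ with $m=\max\{1,\lceil z\rceil\}$ is $(1,2)$-competitive. If $z=0$ it is $(1,1)$-competitive.
\end{proposition}

\section{Approximate Optimality for General Decisions}\label{sec:general}

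\begin{theorem}\label{thm:general}
Let $\Gamma$ be $\Delta$-regular and let $\epsilon\in(0,1]$. There is a batch size $m$, depending only on $\Gamma$, $z$ and $\epsilon$, for which $\Bal$ is
\[ \Big(1+\epsilon,\ O\big(\kappa\,\epsilon^{-3}\log^2(n/\epsilon)\big)\Big)\text{-competitive} \]
for all priors, transitions and losses. The implied constant is universal.
\end{theorem}

We take $\cC$ to be a class of weak experiments that can simulate $\Gamma$ and is closed under blending. Until the benchmark is likely to have bought about $1/(\Delta\log n)$ samples, it has probably not discounted any state by much, so its loss is close to that of an agent with no data. After that point we replay its history. We stop the replay when its likelihood ratios become large, so that Lemma~\ref{lem:garble} lets one batch stand in for the whole stopped prefix. The rest is bought one step later.

\section{A Constant Factor for Tracking}\label{sec:tracking}

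Now let the loss in each round be $\one\{y\ne x\}$. We use batches that are large enough to check a guess, but not necessarily to find the state.

\begin{theorem}\label{thm:tracking}
For tracking, $\Bal$ with $m=\lceil\max\{3/\gamma_0,z\}\rceil$ is $(10\kappa_0,35\kappa_0)$-competitive for all priors and transitions. This holds even if the benchmark may choose, for each sample, any experiment $Q$ with $\max_{x,x'}\KL(Q_x\|Q_{x'})\le\Delta_0$.
\end{theorem}

In particular, two sampling technologies with the same $\Delta_0$ and bounded $\kappa_0$ yield the same optimal tracking cost on every chain, up to a constant factor.

Such a small batch cannot simulate the benchmark's samples, so the proof is different. We condition on the true trajectory and call a step an \emph{anchor} if the benchmark is fairly sure of the true state there. An agent's doubt at an anchor comes from \emph{detours}: paths that left the true trajectory at an earlier anchor and have disagreed with it at every anchor since. The benchmark must either pay to rule a detour out or suffer loss from it. We use this to assign each state a weight $h_t(x)$ that measures the future harm of believing in $x$. The potential is a concave function of $\sum_xp_t(x)h_t(x)$. When this sum is small, the passage of time lowers the potential at the rate at which $\Bal$ buys batches. When it is large, the batches themselves lower it. A separate entropy argument pays for the batches whose outcome surprises $\Bal$.

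\section{Limits of Online Policies}\label{sec:lower}

A policy is \emph{online} if its behavior through round $t$ does not depend on $P_t,P_{t+1},\dots$ or on $\ell_{t+1},\ell_{t+2},\dots$. It may be randomized and computationally unbounded.

\begin{theorem}\label{thm:lower}
Let $z=0$.
\begin{enumerate}
\item[(a)] For every large integer $k$ there is a Gaussian $\Gamma$ on four states with $4k\le\kappa_0\le8k$ for which every online policy has approximation ratio $\Omega(\kappa_0)$ for tracking.
\item[(b)] For every $k\ge1$ and every large $N$ there is a Gaussian $\Gamma$ on $n=N+N^2$ states with $\kappa=4k$ for which every online policy has ratio $\Omega(H/\log^2H)$ for general losses, where $H=\kappa\log^2n$.
\end{enumerate}
\end{theorem}

In both constructions a fact is cheap to learn in the first round and expensive afterwards, and the agent finds out too late whether it matters.

\section{Extensions and Future Directions}\label{sec:ext}

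We now return to the bankable budget of~\cite{IKL}. Fix a loss function and an irreducible, time-homogeneous chain started from its stationary distribution. A policy is \emph{valid for $B$} if it surely uses at most $Bt$ units of budget in the first $t$ rounds, for all $t$. Let $D(B)$ be the infimum, over valid policies, of the limit superior of the expected average loss. The \emph{value} of a policy is $D(0)$ minus its long-run average loss.

\begin{corollary}\label{cor:budget}
Suppose $\Bal$ is $(A,C)$-competitive with $C\ge1$. Let $B,\epsilon>0$, $D>D(B)$ and $\beta=2C(A+\epsilon)/\epsilon$. Restarting $\Bal$ in long epochs, at price $\lambda=\epsilon D/(CB)$, gives a policy that is valid for $\beta B$ and has long-run loss at most $(A+\epsilon)D$. Running it in only a $1/\beta$ fraction of the epochs gives a policy that is valid for $B$ and has value at least $(D(0)-(A+\epsilon)D)/\beta$.
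\end{corollary}

With Theorem~\ref{thm:general} we have $\beta=O(\kappa\epsilon^{-4}\log^2(n/\epsilon))$. The second, on-off policy then obtains an $\Omega(1/\beta)$ fraction of the optimal value with no extra budget, whenever that value is at least $4\epsilon D(B)$.

Several questions remain. We have no such guarantee on value when data can remove only a vanishing fraction of the loss. Theorem~\ref{thm:lower} does not rule out efficient policies that do better by looking ahead. Our bounds also say nothing about heavy-tailed walks on an unbounded state space, where $\kappa$ is infinite. It would be interesting to know whether batches of several sizes can handle them.

\begin{thebibliography}{99}
\bibitem{BV} T.~Banerjee and V.~V.~Veeravalli. Data-efficient quickest change detection with on-off observation control. \emph{Sequential Analysis}, 2012.
\bibitem{Bar} C.~Barilla. When and what to learn in a changing world. arXiv:2510.17757, 2025.
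\bibitem{Bla} D.~Blackwell. Equivalent comparisons of experiments. \emph{Ann. Math. Statist.}, 1953.
\bibitem{BH} J.~Bretagnolle and C.~Huber. Estimation des densit\'es: risque minimax. \emph{Z. Wahrsch. Verw. Gebiete}, 1979.
\bibitem{BS} M.~Bun and T.~Steinke. Concentrated differential privacy: simplifications, extensions, and lower bounds. \emph{TCC}, 2016.
\bibitem{DJS} O.~Dobson, V.~Jog and C.~H.~M.~Shiu. Quasipolynomial-time planning for decodable POMDPs. arXiv:2611.09778, 2026.
\bibitem{GMR} N.~Golowich, A.~Moitra and D.~Rohatgi. Planning in observable POMDPs in quasipolynomial time. arXiv:2201.04735, 2022.
\bibitem{GMS} S.~Guha, K.~Munagala and P.~Shi. Approximation algorithms for restless bandit problems. \emph{J. ACM}, 2010.
\bibitem{IKL} N.~Immorlica, I.~A.~Kash and B.~Lucier. Buying data over time: approximately optimal strategies for dynamic data-driven decisions. \emph{ITCS}, 2021. arXiv:2101.07304.
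\bibitem{KOV} P.~Kairouz, S.~Oh and P.~Viswanath. The composition theorem for differential privacy. \emph{ICML}, 2015.
\bibitem{KMRS} A.~Karlin, M.~Manasse, L.~Rudolph and D.~Sleator. Competitive snoopy caching. \emph{Algorithmica}, 1988.
\bibitem{Kri} V.~Krishnamurthy. When to look at a noisy Markov chain in sequential decision making if measurements are costly? arXiv:1208.3291, 2012.
\bibitem{LeC} L.~Le~Cam. \emph{Asymptotic Methods in Statistical Decision Theory}. Springer, 1986.
\bibitem{LPRS} R.~Levi, M.~P\'al, R.~Roundy and D.~Shmoys. Approximation algorithms for stochastic inventory control models. \emph{Math. Oper. Res.}, 2007.
\bibitem{Mey} A.~Meyerson. Online facility location. \emph{FOCS}, 2001.
\bibitem{PT} C.~Papadimitriou and J.~Tsitsiklis. The complexity of Markov decision processes. \emph{Math. Oper. Res.}, 1987.
\bibitem{ZAS} M.~Zanni, M.~Assaad and T.~Soleymani. Age of incorrect information for pull-based state estimation of general Markov sources. arXiv:2608.13248, 2026.
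\bibitem{ZM} D.-S.~Zois and U.~Mitra. Nonlinear POMDPs for active state tracking with sensing costs. arXiv:1405.5892, 2014.
\end{thebibliography}

\appendix

\section{Appendix: Proofs from Section~\ref{sec:tools}}

\begin{proof}[Proof of Lemma~\ref{lem:balance}]
Each batch costs at most $\Lambda$. Within a round the belief is a martingale and the risk is concave. So the expected risk at the end of the round is at most its expected value at the start of any of the $K$ steps. Averaging over the steps and summing over rounds gives $\Loss(\Bal)\le\sum_t\E R_t(p_t)=\Lambda M$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:replay}]
The history $h$ so far determines whether there is another sample by step $t$, and if so, its step $u\le t$ and its experiment $Q$. Given $h$ and the whole trajectory, the sample has law $Q_{X_u}$. Given only $h$ and $X_t=x$, it therefore has law
\[ Q'_x=\sum_{x'}\Pr[X_u=x'\mid h,X_t=x]\,Q_{x'}. \]
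(If the conditioning event is null, use any mixture.) This is a blend, and the first claim follows by induction on the samples. Both the real and the replayed prefix are independent of $X_{t+1}$ given $X_t$, so they have the same joint law with $X_{t+1}$. We can then continue the induction with $t+1$ in place of $t$. Finally, both complete histories are independent of later states given $X_{t+1}$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:garble}]
Let $\eta=1/(1+e^a)<1/2$, and let $W(x,x')$ be the probability of guessing $x'$ in state $x$. The stochastic matrix $W$ has diagonal entries at least $1-\eta$, so it is invertible. For each outcome $w$, define $(k_x(w))_x=W^{-1}(Q_x(w))_x$. Each $k_x$ integrates to $1$, since $W^{-1}\one=\one$. Fix $w$, let $x$ minimize $k_x(w)$, and let $x'$ maximize it. At $w$,
\[ Q_x\le(1-\eta)k_x+\eta k_{x'},\qquad Q_{x'}\ge(1-\eta)k_{x'}+\eta k_x. \]
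Hence $(1-2\eta)k_x\ge(1-\eta)Q_x-\eta Q_{x'}\ge0$, and all the $k_x$ are probability densities. Guessing $\hat x$ from $G$ and then drawing from $k_{\hat x}$ produces $Q$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:phase}]
Let $V_\sigma(p)$ be the infimum of $\Loss+(\Lambda/S)\Spend$ over $\cC$-policies starting from $(\sigma,p)$. Let $M_\sigma(p)$ be the expected number of batches that $\Bal$ buys from there. We show $V_\sigma(p)\ge\theta\Lambda M_\sigma(p)$ by backward induction. The case $\sigma=T+1$ is trivial.

A randomized policy is a mixture of deterministic ones, so fix a deterministic policy with finite objective value $v$ and expected step losses $l_u$. Let $\tau$ be the step of the first batch of $\Bal$, or $\infty$ if there is none. Then $\tau$ is independent of the states, and
\[ \Pr[\tau=u]=\Pr[\tau\ge u]\,R_u(\bar p_u)/\Lambda. \]
Let $W_t$ be the expected number of later batches given $\tau=t$.

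An agent who is handed a batch at step $t$ has the same distribution of beliefs as $\Bal$ has given $\tau=t$. By induction, her objective value is at least $\theta\Lambda W_t$. The hypothesis on savings thus gives
\[ v\ \ge\ \sum_{u=\sigma}^tl_u+\Lambda\one\{t\ge t^*\}+\theta\Lambda W_t. \]
For $\tau=\infty$ we use $v\ge\sum_{u=\sigma}^Tl_u$. By (a), $\sum_{u<t^*}\Pr[\tau\ge u]\,l_u\ge\theta\Lambda\Pr[\tau<t^*]$. Averaging over $\tau$ therefore yields
\[ v\ge\theta\Lambda\sum_{t=\sigma}^T\Pr[\tau=t](1+W_t)=\theta\Lambda M_\sigma(p).\qedhere \]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:orig}]
We first check that each blend in a replay is a garbling of $\Gamma$. For binary noise with error $\eta\in(0,1/2)$, a blend has likelihood ratios at most $(1-\eta)/\eta$, so Lemma~\ref{lem:garble} applies. In the Gaussian model, scale so that $\Gamma_x=N(x,1)$. Given the history, $X_u$ is Gaussian and $X_t-X_u$ is an independent Gaussian. So $Q'_x=N(ax+b,c)$ with $0\le a\le1\le c$, which is obtained from $N(x,1)$ by an affine map and added noise.

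Apply Lemma~\ref{lem:phase} with $\cC=\{\Gamma\}$, $\theta=1$ and $S=m$. Let $t^*$ be the first step in which the deterministic policy samples, or $T+1$ if there is none. Then (a) is immediate. For $t\ge t^*$, let $N\ge1$ be its number of samples through step $t$. Replay the first $\min\{N,m\}$ from the free batch and buy the rest in step $t+1$. This saves at least $N+z\ge m$ if $N\le m$, and at least $m$ otherwise. Finally, $(m+z)/m$ is at most $2$, and equals $1$ if $z=0$.
\end{proof}

\section{Appendix: Proofs from Section~\ref{sec:general}}

Let $\zeta=2\Delta+\log(2n^2)$. Let $\cC$ consist of the experiments $Q$ such that, for all $x,x'$,
\[ \text{(i)}\ \ |\log(Q_x/Q_{x'})|\le\zeta,\qquad\text{(ii)}\ \ \int Q_x^{1+a}Q_{x'}^{-a}\le e^{a(1+a)\Delta}\ \text{ for all }a>0. \]
This class is closed under blending. For (i) this is clear, and for (ii) it follows from the joint convexity of $(u,v)\mapsto u^{1+a}v^{-a}$.

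\begin{lemma}\label{lem:regular}
If $\Gamma$ is $\Delta$-regular, every policy can be simulated by a $\cC$-policy with the same loss and at most twice the spend.
\end{lemma}

\begin{proof}
Bun and Steinke~\cite[Proposition~1.4]{BS} show that $|\log(P/P')|\le b$ implies $\int P^{1+a}(P')^{-a}\le e^{a(1+a)b^2/2}$ for all $a>0$. Also $\sqrt{2\Delta}\le\zeta$. So in the bounded case $\Gamma\in\cC$.

A Gaussian sample is the value at time $1$ of a Brownian motion with drift $\mu_x$. Reveal this motion in pieces. A piece ends at time $1$, or earlier if some pairwise log-likelihood ratio accumulated during the piece reaches $\zeta$. Each piece satisfies (i) by continuity. If $Z_u$ is the log-likelihood ratio of $x$ to $x'$ after time $u$, then $e^{aZ_u-a(1+a)\Delta u}$ is a supermartingale in state $x$. So (ii) holds by optional stopping.

In any state, each $Z$ has drift at most $\Delta$ and variance rate at most $2\Delta$. A piece therefore ends early with probability at most $n^2e^{-(\zeta-\Delta)^2/(4\Delta)}\le1/2$. The expected number of pieces is at most $2$.
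\end{proof}

For $\epsilon\le1/6$, put $L=\log(4n/\epsilon)$ and $\psi(k)=2k\Delta+4\sqrt{k\Delta L}$. Consider an adaptive sequence of experiments from $\cC$ applied to a fixed state. Let $\mathcal L_i(x)$ be the likelihood of the first $i$ outcomes in state $x$. Their \emph{spread} is $\max_{x,x'}\log(\mathcal L_i(x)/\mathcal L_i(x'))$.

\begin{lemma}\label{lem:spread}
In every state and for every $k\ge0$, with probability at least $1-\epsilon/2$ the spread is at most $\psi(k)$ throughout the first $k$ outcomes.
\end{lemma}

\begin{proof}
Assume $k\ge1$, and pad the sequence with uninformative experiments if it ends early. Let $x$ be the state, fix $x'$, and let $Z_i=\log(\mathcal L_i(x)/\mathcal L_i(x'))$. By (ii), both $e^{aZ_i-a(1+a)\Delta i}$ and $e^{-(1+a)Z_i-a(1+a)\Delta i}$ are supermartingales. Take $a=\sqrt{L/(k\Delta)}$. By the maximal inequality, each of $\max_{i\le k}Z_i$ and $\max_{i\le k}(-Z_i)$ exceeds $\psi(k)/2$ with probability at most
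\[ e^{-a\psi(k)/2+a(1+a)k\Delta}=e^{-L}. \]
A union bound over these at most $2n$ events finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
We take $\epsilon\le1/6$ and prove the bound with $1+6\epsilon$ in place of $1+\epsilon$. Set
\[ s_0=\Big\lfloor\frac{\epsilon^2}{36\Delta L}\Big\rfloor,\qquad s=s_0+1+\lceil z\rceil,\qquad m=\Big\lceil\frac{6s\Delta+5L}{\gamma}\Big\rceil. \]
Then $\psi(s_0)\le\epsilon$ and $\psi(s)+\zeta\le6s\Delta+4L$. We verify the hypothesis of Lemma~\ref{lem:phase} with $\theta=1-3\epsilon$ and $S=\epsilon s/4$.

Fix a deterministic $\cC$-policy starting from $(\sigma,p)$. Let $N_t$ be its number of samples through step $t$. Let $t^*$ be the first $t$ with $\Pr[N_t>s_0]>\epsilon$, or $T+1$ if there is none. By Lemma~\ref{lem:replay}, its history through step $t$ is an adaptive sequence of experiments from $\cC$ applied to $X_t\sim\bar p_t$.

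\emph{Loss before $t^*$.} Let $t<t^*$. By Lemma~\ref{lem:spread}, with probability at least $1-3\epsilon/2$ the whole history has spread at most $\epsilon$. In that event the policy's posterior is at least $e^{-\epsilon}\bar p_t$ in every coordinate. Losses are nonnegative, so its expected loss in step $t$ is at least $(1-3\epsilon/2)e^{-\epsilon}R_t(\bar p_t)\ge\theta R_t(\bar p_t)$.

\emph{Savings.} For any $t$, stop the replay when it ends, when it has produced $s$ samples, or when its spread first exceeds $\psi(s)$. By (i), the stopped prefix is an experiment on $X_t$ whose log-likelihood ratios are at most $a=\psi(s)+\zeta$. The maximum likelihood guess from a batch errs with probability at most
\[ ne^{-m\gamma}\le ne^{-L}e^{-a}\le\frac1{1+e^a}. \]
By Lemma~\ref{lem:garble}, an agent can generate the prefix from a free batch. She then forgets the batch, buys the rest of the replay in step $t+1$, and continues as the original policy would. Her expected loss after step $t$ is the same as that policy's.

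She pays for a subset of the original samples. She pays at most one fixed cost for them, and only if this subset is nonempty. So her saving is nonnegative on every history. If $t\ge t^*$, then with probability at least $\epsilon/2$ we have $N_t>s_0$ and the prefix contains $\min\{N_t,s\}$ samples. In that event she saves at least $s_0+1+z\ge s/2$ if $N_t\le s$, and at least $s$ otherwise. Her expected saving is thus at least $S$.

\emph{Conclusion.} Since $s\ge1+z$ and $s\ge\epsilon^2/(36\Delta L)$,
\[ \frac{m+z}{S}\le\frac4\epsilon\Big(6\kappa+\frac{180\kappa L^2}{\epsilon^2}+1\Big)=O(\kappa L^2/\epsilon^3). \]
As $1/\theta\le1+6\epsilon$, the theorem follows from Lemmas~\ref{lem:balance}, \ref{lem:phase} and~\ref{lem:regular}.
\end{proof}

\section{Appendix: Proofs from Section~\ref{sec:tracking}}

Let $\rho=1/(K\Lambda)\le1$, so that $\alpha_t=\rho(1-\max_xp_t(x))$. Fix a benchmark $\pi$ with finite spend. Run it alongside $\Bal$ on the same trajectory $X=(X_t)$, with independent samples and randomness. Let $q_t$ be the posterior of $\pi$ after its samples in step $t$, and let
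\[ \beta_t=\E[1-q_t(X_t)\mid X]. \]
We have $\E\beta_t=\E[1-\sum_xq_t(x)^2]\le2\E[1-\max_xq_t(x)]$. Hence
\begin{equation}\label{eq:U}
U:=\rho\sum_t\E\beta_t\le2\Loss(\pi)/\Lambda.
\end{equation}

Let $G_x=\Gamma_x^{\otimes m}$ be the law of a batch, and let $J=m\gamma_0\ge3$. Then
\begin{equation}\label{eq:aff}
\int\sqrt{G_xG_\nu}\le e^{-J}\qquad\text{whenever }\nu(x)=0.
\end{equation}
This is Le Cam's tensorization bound~\cite{LeC}. To see it, note that under $G_\nu$ each sample has conditional law $\Gamma_{\nu'}$ with $\nu'(x)=0$. Integrating out the samples from last to first gives a factor of at most $e^{-\gamma_0}$ each time.

\subsection*{The information that Balance acquires}

\begin{lemma}\label{lem:info}
Let $I=\sum_t\E[\alpha_t\KL(G_{X_t}\|G_{p_t})]$. Then $I\le\Delta_0\Spend(\pi)+m\Delta_0U$.
\end{lemma}

\begin{proof}
In each step let $\pi$ sample first. At any moment, let $\mathcal B$ and $\mathcal O$ be the histories of $\Bal$ and $\pi$, and consider the difference of conditional entropies
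\[ \Phi=\mathrm H(X_t\mid\mathcal B)-\mathrm H(X_t\mid\mathcal B,\mathcal O)\ge0. \]
Initially $\Phi=0$. A transition of the chain does not increase $\Phi$, by data processing. A sample of $\pi$ leaves the first term unchanged. It lowers the second by the sample's conditional mutual information with the state, which is at most $\Delta_0$ by convexity of $\KL$.

The move of $\Bal$ in step $t$ lowers the first term by $\E[\alpha_t\KL(G_{X_t}\|G_{p_t})]$. It lowers the second by $\E[\alpha_t\KL(G_{X_t}\|G_{r})]$, where $r$ is the posterior given both histories. By convexity of $\KL$, the latter is at most
\[ \rho m\Delta_0\,\E[1-r(X_t)]=\rho m\Delta_0\,\E\Big[1-\sum_xr(x)^2\Big]\le\rho m\Delta_0\,\E\beta_t, \]
where the last step uses $\E[r\mid\mathcal O]=q_t$ and Jensen's inequality. Sum all the changes and use $\Phi\ge0$.
\end{proof}

\subsection*{The effect of one batch}

Define
\[ f(v)=\min\{v,1\}+\frac{\log(1+v)}{J},\qquad v\ge0. \]
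This function is increasing and $\frac43$-Lipschitz. For $0<d\le1$ it satisfies
\begin{equation}\label{eq:scale}
f(v/d)\le f(v)+\one\{d<1\}+\log(1/d)/J.
\end{equation}

\begin{lemma}\label{lem:batch}
Let $p$ be a belief with $p(x)>0$, and let $h:\Omega\to[0,\infty)$. Let $p'$ be the update of $p$ on a batch drawn from $G_x$. Put $v=\langle p,h\rangle$ and $v'=\langle p',h\rangle$. Then
\[ \E f(v')-f(v)\le\frac{\KL(G_x\|G_p)}{J}+\begin{cases}\frac14-\min\{v,1\}&\text{if }h(x)=0,\\ 1&\text{in any case.}\end{cases} \]
\end{lemma}

\begin{proof}
Consider the tilted belief $\tilde p=p\cdot(1+h)/(1+v)$. Bayes' rule gives $1+v'=(1+v)G_{\tilde p}/G_p$, evaluated at the batch. Therefore
\[ \E\log(1+v')-\log(1+v)=\KL(G_x\|G_p)-\KL(G_x\|G_{\tilde p}). \]
This proves the second bound. For the first, it remains to show that if $h(x)=0$ then
\begin{equation}\label{eq:dich}
\E\min\{v',1\}-\KL(G_x\|G_{\tilde p})/J\le1/4.
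\end{equation}
This is clear if $v=0$. Otherwise let $w=\tilde p(x)=p(x)/(1+v)$.

Suppose $w\ge e^{-J}$. Let $\nu=p\cdot h/v$, so that $\nu(x)=0$. Since $G_p\ge p(x)G_x$, we have $v'=vG_\nu/G_p\le G_\nu/(wG_x)$. By~\eqref{eq:aff},
\[ \E\min\{v',1\}\le\E\sqrt{v'}\le e^{-J/2}\le1/4. \]

Suppose instead that $w<e^{-J}$. Write $G_{\tilde p}=wG_x+(1-w)G_{\nu'}$ with $\nu'(x)=0$. By~\eqref{eq:aff}, $\int\sqrt{G_xG_{\tilde p}}\le e^{-J/2}+e^{-J}$. Hence
\[ \KL(G_x\|G_{\tilde p})\ge J-2\log(1+e^{-J/2})\ge3J/4. \]
In both cases~\eqref{eq:dich} follows.
\end{proof}

\subsection*{Anchors and detours}

From now on we condition on a trajectory $X$ of positive probability, and write $\E_X$ for the conditional expectation. Add a step $0$ with a known state and no samples, so that $\beta_0=0$. Step $t\le T$ is an \emph{anchor} if $\beta_t\le1/2$. For anchors $\sigma<t$, let $\mathcal D(\sigma,t)$ be the set of paths $\xi=(\xi_\sigma,\dots,\xi_t)$ with $\xi_\sigma=X_\sigma$ and $\xi_u\ne X_u$ at every anchor $u\in(\sigma,t]$. Write $P(\xi)=\prod_{u=\sigma}^{t-1}P_u(\xi_u,\xi_{u+1})$.

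Let $c_t$ be the expected spend of $\pi$ through step $t$, given $X$. Define
\[ b=\frac14\max\Big\{z+1,\frac1{\Delta_0}\Big\},\qquad k_t=\lfloor c_t/b\rfloor-\lfloor c_{t-1}/b\rfloor,\qquad d_t=e^{-4\Delta_0bk_t}. \]
All of these objects depend only on $X$. The factors $d_t$ limit how fast $\pi$ can rule out detours.

\begin{lemma}\label{lem:detour}
For every anchor $t\ge1$,
\[ \sum_{\text{anchors }\sigma<t}\ \sum_{\xi\in\mathcal D(\sigma,t)}P(\xi)\prod_{u=\sigma+1}^td_u\ \le\ 4\beta_t. \]
\end{lemma}

\begin{proof}
Bayes' rule gives $q_u(x)=(q_{u-1}P_{u-1})(x)F_u(x)$. Here $F_u(x)$ is the product, over the samples $w$ of step $u$, of $Q_x(w)/Q_q(w)$, where $Q$ is the chosen experiment and $q$ is the belief just before the sample. Expand $q_t$ as a sum over paths, and group the paths by the last anchor at which they agree with $X$. This gives
\[ 1-q_t(X_t)=\sum_{\text{anchors }\sigma<t}\ \sum_{\xi\in\mathcal D(\sigma,t)}P(\xi)\,q_\sigma(X_\sigma)\prod_{u=\sigma+1}^tF_u(\xi_u). \]
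Fix $\sigma$ and $\xi$, and put $\omega=q_\sigma(X_\sigma)$ and $F=\prod_uF_u(\xi_u)$. It suffices to show $\E_X[\omega F]\ge\frac14\prod_ud_u$. Note that $\omega\le1$ and $\E_X\omega\ge1/2$. Let $c=c_t-c_\sigma$.

Given $X$ and the past, a sample in step $u$ changes $\log F$ in expectation by
\[ \KL(Q_{X_u}\|Q_q)-\KL(Q_{X_u}\|Q_{\xi_u})\ge-\Delta_0. \]
Both divergences are at most $\Delta_0$, so these increments have uniformly bounded absolute means. The expected number of samples is at most $c$, so summing gives $\E_X[\omega\log F]\ge-\Delta_0c$. Jensen's inequality, under the measure with density $\omega/\E_X\omega$, now yields
\begin{equation}\label{eq:jensen}
\E_X[\omega F]\ge\tfrac12e^{-2\Delta_0c}.
\end{equation}
Also, $F=1$ unless $\pi$ samples in $(\sigma,t]$, which has probability at most $c/(z+1)$. So
\begin{equation}\label{eq:markov}
\E_X[\omega F]\ge\tfrac12-c/(z+1).
\end{equation}
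Let $k=\sum_{u=\sigma+1}^tk_u$, so that $c\le(k+1)b$. If $k=0$, then one of~\eqref{eq:jensen} and~\eqref{eq:markov} gives the bound $1/4$, by the choice of $b$. If $k\ge1$, then $c\le2kb$ and~\eqref{eq:jensen} gives $\frac12e^{-4\Delta_0bk}=\frac12\prod_ud_u$.
\end{proof}

\subsection*{The potential argument}

\begin{proof}[Proof of Theorem~\ref{thm:tracking}]
Let $e_t(x)=1$ if $t$ is an anchor and $x\ne X_t$, and $e_t(x)=0$ otherwise. Define functions $g_t$ and $h_t$ backwards from $g_T=0$ by
\[ h_t(x)=\begin{cases}0&\text{if $t$ is an anchor and }x=X_t,\\ g_t(x)&\text{otherwise,}\end{cases}\qquad g_{t-1}=d_t\,P_{t-1}(\rho e_t+h_t). \]
Let $i_t=g_t(X_t)$ if $t$ is an anchor, and $i_t=0$ otherwise. Unrolling the recursion, for an anchor $\sigma$,
\[ i_\sigma=\rho\sum_{\text{anchors }t>\sigma}\ \sum_{\xi\in\mathcal D(\sigma,t)}P(\xi)\prod_{u=\sigma+1}^td_u. \]
Lemma~\ref{lem:detour} therefore gives
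\begin{equation}\label{eq:inject}
\sum_\sigma i_\sigma\le4\rho\sum_{\text{anchors }t}\beta_t.
\end{equation}
Let $p_t^+$ be the belief of $\Bal$ at the end of step $t$, so that $p_t=p_{t-1}^+P_{t-1}$. Put
\[ v_t^-=\langle p_t,\rho e_t+h_t\rangle,\qquad v_t=\langle p_t,h_t\rangle,\qquad v_t^+=\langle p_t^+,h_t\rangle. \]
Note that $v_0^+=v_T^+=0$.

\emph{Between steps.} We have $d_tv_t^-=\langle p_{t-1}^+,g_{t-1}\rangle\le v_{t-1}^++i_{t-1}$. By~\eqref{eq:scale},
\begin{equation}\label{eq:between}
f(v_t^-)-f(v_{t-1}^+)\le\tfrac43i_{t-1}+k_t(1+4\Delta_0b/J).
\end{equation}

\emph{Within a step.} Write $I_t=\KL(G_{X_t}\|G_{p_t})$. We claim that, given $X$ and the past of $\Bal$,
\begin{equation}\label{eq:within}
\E f(v_t^+)-f(v_t^-)\le\alpha_t\Big(\frac{I_t}{J}-\frac34\Big)+\frac72\rho\beta_t\one\{t\text{ is not an anchor}\}.
\end{equation}
If $t$ is an anchor, then $v_t^--v_t=\rho(1-p_t(X_t))\ge\alpha_t$. Since $\alpha_t\le1$,
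\[ f(v_t)-f(v_t^-)\le\min\{v_t,1\}-\min\{v_t+\alpha_t,1\}\le-\alpha_t(1-\min\{v_t,1\}). \]
A batch is bought with probability $\alpha_t$, and $h_t(X_t)=0$. So Lemma~\ref{lem:batch} gives
\[ \E f(v_t^+)-f(v_t)\le\alpha_t\big(I_t/J+\tfrac14-\min\{v_t,1\}\big). \]
Adding the two bounds proves~\eqref{eq:within}. If $t$ is not an anchor, then $v_t^-=v_t$, and Lemma~\ref{lem:batch} bounds the left side of~\eqref{eq:within} by $\alpha_t(I_t/J+1)$. The claim follows because $\alpha_t\le\rho\le2\rho\beta_t$.

\emph{Conclusion.} Sum~\eqref{eq:between} and~\eqref{eq:within} over $t$. Use~\eqref{eq:inject} and $\sum_tk_t\le c_T/b$, and average over $X$. This gives
\[ \frac34M\le\frac IJ+\frac{16}3U+\Big(\frac1b+\frac{4\Delta_0}J\Big)\Spend(\pi). \]
Now apply Lemma~\ref{lem:info} and~\eqref{eq:U}, note that $m\Delta_0/J=\kappa_0$, and multiply by $\Lambda$:
\[ \frac34\Lambda M\le\Big(\frac{32}3+2\kappa_0\Big)\Loss(\pi)+(m+z)\Big(\frac1b+\frac{5\Delta_0}J\Big)\lambda\Spend(\pi). \]
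Since $m+z\le2m$, we have $5(m+z)\Delta_0/J\le10\kappa_0$. Since $m+z\le3/\gamma_0+2(z+1)$, we have $(m+z)/b\le12\kappa_0+8$. Using $\kappa_0\ge2$, we obtain
\[ \Lambda M\le10\kappa_0\Loss(\pi)+35\kappa_0\lambda\Spend(\pi). \]
Lemma~\ref{lem:balance} completes the proof.
\end{proof}

\section{Appendix: Proofs from Sections~\ref{sec:lower} and~\ref{sec:ext}}

In this appendix time is measured in rounds, and the vectors $e_i$ and $e_{ij}$ are orthonormal.

\begin{proof}[Proof of Theorem~\ref{thm:lower}(a)]
Let the four means be $e_1$, $e_2$, $e_3/\sqrt k$ and $e_4/\sqrt k$. Then $\Delta_0=1$ and $1/(8k)\le\gamma_0\le1/(4k)$. Take $\lambda=k$, $T=k^3+1$, and $X_1$ uniform on $\{1,2\}$.

In the first instance, the chain moves to state $3$ and stays there. The optimal cost is at most $1/2$. So a policy that samples in round $1$ with probability at least $1/2$ has ratio at least $k$.

In the second instance, state $1$ moves to $3$, state $2$ moves to $4$, and the chain then stays put. Taking $\lceil8\log k\rceil$ samples in round $1$ gives error probability at most $k^{-2}$, so the optimal cost is $O(k\log k)$.

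An online policy behaves identically in round $1$ of both instances, so we may assume that it skips that round with probability at least $1/2$. Condition on this event, which is independent of $X_1$, and let $\nu$ be the expected number of samples. The divergence between the laws of its history in states $3$ and $4$ is at most $2\nu/k$. The Bretagnolle--Huber inequality~\cite{BH} states that $P(E)+P'(E^c)\ge\frac12e^{-\KL(P\|P')}$ for every event $E$. So the conditional cost is at least $k\nu+\frac14k^3e^{-2\nu/k}$. Whether or not $\nu\ge\frac14k\log k$, this is $\Omega(k^2\log k)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}(b)]
Put $H_0=k\log^2N=\Theta(H)$, $s=\lceil H_0\rceil$, $\eta^2=k\log N/(2s)$ and $\lambda=1/(Ns)$. State $i\in[N]$ has mean $\eta e_i$, and state $(i,j)\in[N]^2$ has mean $\eta e_{ij}/\sqrt k$. Then $\Delta=\eta^2$ and $\gamma=\eta^2/(4k)$.

There are two rounds. The first state $i$ is uniform on $[N]$, and the first round has no loss. The second state is $(i,j)$ with $j$ uniform. The agent then picks $y\in[N]$. In one instance her loss is $0$, so an online policy with a finite ratio never samples in round $1$. In the other instance, which we now consider, her loss is $\one\{y=i\}$.

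\emph{The optimum.} Take $r$ samples in round $1$ and put $a=\eta\sqrt r$. Their normalized sum has coordinates $Z\sim N(ae_i,I_N)$. Choose $y=\arg\min_lZ_l$. Let $\E_0$ and $\Pr_0$ refer to samples with mean zero. A change of measure gives
\[ \Pr[y=i]=\frac1N\E_0\,e^{a\min_lZ_l-a^2/2}\le\frac1Ne^{a\,\E_0\min_lZ_l}\le\frac1Ne^{-ca\sqrt{\log N}} \]
for a universal $c>0$. The first inequality is Gaussian concentration for the $1$-Lipschitz function $\min$. With $r=\lceil2s\log^2H_0/(c^2H_0)\rceil$, the loss is at most $1/(NH_0)$ and the cost is $O(\log^2H_0/(NH_0))$.

\emph{The online policy.} Let $W_{ij}$ be the likelihood ratio of state $(i,j)$ to mean zero, for the first $s$ samples of round $2$. Under $\Pr_0$ these are independent, with mean $1$ and second moment $e^{s\eta^2/k}=\sqrt N$. Let $W_i$ be their average over $j$, and let $W$ be the average of the $W_i$. Then $\E_0|W-1|\le N^{-3/4}$. A Chernoff bound, using $e^{-u}\le1-u+u^2/2$ for $u\ge0$, gives $\Pr_0[\min_iW_i\le1/2]\le Ne^{-\sqrt N/8}$.

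Let $E$ be the event that the policy takes at most $s$ samples. If $\Pr[E]\le1/2$, its cost is at least $\lambda s/2=1/(2N)$. Otherwise $\Pr_0[E]\ge1/2-o(1)$, and its loss is at least
\[ \frac1N\E_0[W_y\one_E]\ge\frac{1-o(1)}{4N}. \]
In both cases the ratio is $\Omega(H_0/\log^2H_0)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:budget}]
Take a policy $\pi$ that is valid for $B$ and has long-run loss below $D$. Choose $T$ coprime to the period of the chain and so large that $\pi$ has loss at most $DT$ in the first $T$ rounds. Its spend in those rounds is at most $BT$. Over $T$ rounds, $\Bal$ therefore has loss at most $(A+\epsilon)DT$ and spend at most $(A+\epsilon)DT/\lambda=\beta BT/2$.

Run $\Bal$ in consecutive epochs of $T$ rounds, resetting its belief to the stationary distribution each time. By the choice of $T$, the losses and spends of the epochs form a bounded stationary ergodic sequence. With income $\beta B$ per round, the unspent budget thus tends to infinity almost surely.

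To make the policy valid, skip any epoch at whose start the bank holds less than $TK(m+z)$, the most that an epoch can use. Skipping only adds to the bank, so almost surely only finitely many epochs are skipped. By bounded convergence, the long-run loss is unchanged.

For the second claim, run each epoch independently with probability $1/\beta$. In the other epochs, take the best action for the stationary distribution, which has loss $D(0)$ per round. The same argument applies with income $B$.
\end{proof}

\end{document}
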